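\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}\newcommand{\te}{\theta}
\newcommand{\de}{\delta}\newcommand{\om}{\omega}
\DeclareMathOperator{\den}{den}

\title[Simplest cubic fields with rational parameters]
{On coincidences of the simplest cubic fields with rational parameters
and related Thue equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $L_s$ be the splitting field of $X^3-sX^2-(s+3)X-1$.
Okazaki and Hoshi determined the coincidences $L_s=L_t$ for integers $s,t$.
For arbitrary $s,t$ in $\bQ$ or in an imaginary quadratic field, we prove an explicit
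inequality, with best possible coefficients, between the sizes and the denominators of two
parameters with $L_s=L_t$.
In particular, if $m\in\bZ$ and $t\in\bQ$ has denominator $d$, then $L_t=L_m$ implies
$|t|\ll_\ep d^{2+\ep}$ uniformly in $m$, apart from finitely many explicit families.
We deduce that for every $d\geq 1$ the Thue equations
\[
X^3-mX^2Y-(m+3)XY^2-Y^3=\lambda,\qquad \lambda\mid d(m^2+3m+9),
\]
have only finitely many non-trivial solutions $(m,x,y)$, which can be effectively determined.
\end{abstract}
\maketitle

\section{Introduction}\label{seIntro}

This paper is concerned with the cubic Thue equations
\begin{align}
F_m(X,Y):=X^3-mX^2Y-(m+3)XY^2-Y^3=\lambda\label{eqFm}
\end{align}
and the fields attached to them.
A solution $(x,y)\in\bZ^2$ is \textit{trivial} if $xy(x+y)=0$, and \textit{primitive} if
$\gcd(x,y)=1$.
For an element $s$ of a number field $K$, put
\[
f_s(X):=F_s(X,1),\qquad \Delta_s:=s^2+3s+9,\qquad L_s:=\mathrm{Spl}_K f_s(X).
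\]
The base field is $K=\bQ$ unless we say otherwise.
The fields $L_m$ with $m\in\bZ$ are Shanks' simplest cubic fields \cite{Sha74}.
We write $s\sim t$ if $t\in\{s,-s-3\}$.
This implies $L_s=L_t$, and a coincidence $L_s=L_t$ with $s\not\sim t$ will be called
\textit{non-trivial}.

For integers $m\geq-1$, equation (\ref{eqFm}) was solved by Thomas \cite{Tho90} and Mignotte
\cite{Mig93} when $\lambda=\pm1$, and by Mignotte-Peth\H{o}-Lemmermeyer \cite{MPL96} when
$|\lambda|\leq 2m+3$.
Lettl-Peth\H{o}-Voutier \cite{LPV99} bounded the solutions for general $\lambda$, Wakabayashi
\cite{Wak07} treated Thue inequalities with a rational parameter, and
Heuberger-Peth\H{o}-Tichy \cite{HPT02} studied Thomas' equation over imaginary quadratic fields.

Hoshi \cite[Theorem 1.1]{Hos11} showed that the non-trivial solutions of (\ref{eqFm}) with
$\lambda\mid\Delta_m$ correspond to the non-trivial coincidences $L_m=L_n$ with $n\in\bZ$.
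By a theorem of Okazaki, which rests on \cite{Oka02}, such a coincidence with $-1\leq m<n$ has
$m\leq 35731$.
From this Hoshi found that there are $66$ non-trivial solutions with $m\geq-1$ and $\lambda>0$,
and reproved Okazaki's result that
\begin{align}
L_{-1}=L_5=L_{12}=L_{1259},\quad L_0=L_3=L_{54},\quad L_1=L_{66},\quad L_2=L_{2389}\label{eqlist}
\end{align}
are the only coincidences between distinct integers $\geq-1$
(see \cite[Theorems 1.3--1.5]{Hos11}).
The analogue of (\ref{eqlist}) for the simplest quartic fields was recently obtained by Zhang
\cite{Zha26}.

Okazaki's argument needs both parameters to be integers, because it takes place in the lattice
of units.
On the other hand, every cyclic cubic field is equal to $L_t$ for infinitely many $t\in\bQ$.
Our purpose is to find out how large the denominators in a coincidence have to be.
We put $\den(s):=\mathrm{N}(\mathfrak d)^{1/[K:\bQ]}$, where $\mathfrak d$ is the denominator
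ideal of $s\in K$.
For $s\in\bQ$ this is the usual denominator.

Some coincidences come from identities.
In Section \ref{sePade} we define, for $k\geq0$, an explicit rational function
$\phi_k\in\bQ(s)$ of degree $3k+1$ with a pole of order $2k+1$ at infinity.
The first two are
\[
\phi_0(s)=s,\qquad \phi_1(s)=s-\frac{(s+1)(s+2)(s^2+3s+9)}{2s+3}.
\]
For instance $\phi_1(0)\sim3$, $\phi_1(3)\sim54$ and $\phi_1(12)\sim1259$.
Our main result is the following.

\begin{theorem}\label{thmain}
Let $K$ be $\bQ$ or an imaginary quadratic field, and let $s,t\in K$ satisfy $|s|,|t|>1$ and
$L_s=L_t$.
Then
\begin{align}
2\,\frac{\log\den(t)}{\log|t|}+3\,\frac{\log\den(s)}{\log|s|}
\ \geq\ 1-\frac{30}{(\log\min\{|s|,|t|\})^{1/3}},\label{eqmain}
\end{align}
unless there is an integer $k\geq0$ such that
\begin{align}
t\sim\phi_k(s)\quad\text{and}\quad
\Bigl|\frac{\log|t|}{\log|s|}-(2k+1)\Bigr|<\frac13.\label{eqexc}
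\end{align}
Neither of the coefficients $2$ and $3$ in $(\ref{eqmain})$ can be decreased, even for $K=\bQ$.
\end{theorem}

If the parameters are named so that $|t|\leq|s|$, then (\ref{eqexc}) forces $k=0$, and so
(\ref{eqmain}) holds for every non-trivial coincidence.
When one parameter is an integer, we obtain the exact exponent and the exact list of exceptional
families.

\begin{theorem}\label{thint}
For every $\ep>0$ there is a constant $c(\ep)$ with the following property.
If $m\in\bZ$ and $t\in\bQ$ satisfy $L_t=L_m$, and $t\not\sim\phi_k(m)$ for $0\leq k<1/\ep$, then
\begin{align}
|t|\leq c(\ep)\den(t)^{2+\ep}.\label{eqint}
\end{align}
None of these values of $k$ can be omitted, and there is no $m$ for which the exponent in
$(\ref{eqint})$ can be taken less than $2$.
\end{theorem}

\begin{corollary}\label{corcube}
All but finitely many non-trivial coincidences $L_t=L_m$ with $m\in\bZ$, $t\in\bQ$ satisfy
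\[
|2t+3|<\frac{3^9d^3+486d}{8},\qquad d=\den(t).
\]
For every odd $d\geq 1$ there is one for which the left side is smaller than the right side by
only $1/(8d)$.
\end{corollary}

The error term in (\ref{eqmain}) is useful only for very large parameters.
We complement it with a bound which has a larger exponent and a small constant.

\begin{theorem}\label{thexpl}
Let $K$ be $\bQ$ or an imaginary quadratic field, let $L_s=L_t$ be a non-trivial coincidence with
$s,t\in K$, and put $D=\max\{\den(s),\den(t)\}$.
Then
\[
\min\{|s|,|t|\}<(3D)^8.
\]
\end{theorem}

Already for $K=\bQ$ and $D=1$ this replaces Okazaki's bound $35731$ by $6561$.
The proof uses neither linear forms in logarithms nor a computer.
It also allows us to pass from $\lambda\mid\Delta_m$ to $\lambda\mid d\Delta_m$ in (\ref{eqFm}),
and to decide over which rings the set of coincidences is finite.

\begin{theorem}\label{thThue}
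Let $d\geq1$ be an integer.
There are only finitely many $(m,x,y)\in\bZ^3$ such that $xy(x+y)\neq0$ and $F_m(x,y)$ divides
$d(m^2+3m+9)$, and they can be effectively determined.
The number of those with $\gcd(x,y)=1$ is $O_\ep(d^{3+\ep})$.
\end{theorem}

\begin{corollary}\label{corring}
Let $R$ be a ring of $S$-integers of a number field $K$.
There are only finitely many non-trivial coincidences $L_m=L_n$ with $m,n\in R$ if and only if
$R$ is $\bZ$ or the ring of integers of an imaginary quadratic field.
For all but finitely many of the latter rings, every non-trivial coincidence has $m,n\in\bZ$ and
comes from $(\ref{eqlist})$.
\end{corollary}

\begin{remark}
The constant in Theorem \ref{thint} is effective if $|m|$ exceeds an effective bound depending on
$\ep$.
For the finitely many remaining $m$ we use Roth's theorem, so the exceptions in Corollary
\ref{corcube} are not determined.
We do not compute the solutions in Theorem \ref{thThue} for any $d>1$, and we do not obtain a
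bound for $|m|$ which is polynomial in $d$.
\end{remark}

In Section \ref{sePre} we attach to a coincidence two cube roots which are close to $1$.
In Section \ref{sePade} we prove Theorem \ref{thexpl} by the hypergeometric method, as applied to
cubic forms by Evertse \cite{Eve83} and Bennett \cite{Ben01}
(cf. also \cite{BS96} for unit equations).
In Section \ref{seTS} we prove (\ref{eqmain}) by means of a Thue-Siegel inequality.
Inequalities of this kind, with an error term of the same shape, go back to Bombieri \cite{Bom82}
and Bombieri-Mueller \cite{BM83}.
They rely on Dyson's lemma, whose error term is small only when one of the two heights is much
larger than the other.
The new point here is an argument which has no such loss when the heights are comparable.
Section \ref{seThue} contains the remaining proofs.

\section{Field isomorphism problem}\label{sePre}

We start from the criterion of Morton and Chapman, in the form given by Hoshi.

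\begin{theorem}[{\cite{Mor94}, \cite{Cha96}, \cite[Theorem 2.1]{Hos11}}]\label{thC3}
Let $K$ be a number field and $s,t\in K$ with $\Delta_s\Delta_t\neq0$.
Then $L_s=L_t$ if and only if $t$ or $-t-3$ has the form $s+\Delta_s\,z(z+1)/f_s(z)$ with $z\in K$.
If $f_s$ is irreducible over $K$, only one of $t$ and $-t-3$ can have this form.
\end{theorem}

\begin{lemma}\label{lemcorr}
Let $m\in\bZ$.
For coprime integers $x,y$ put
\begin{align}
t=m+\frac{\Delta_m\,xy(x+y)}{F_m(x,y)}.\label{eqt}
\end{align}
Then $L_t=L_m$, and up to $\sim$ every rational $t$ with $L_t=L_m$ arises in this way.
Each $t$ arises from at most six pairs $(x,y)$.
We have $t\sim m$ if and only if $xy(x+y)=0$, and $dt\in\bZ$ for an integer $d$ if and only if
$F_m(x,y)\mid d\Delta_m$.
\end{lemma}

\begin{proof}
The first assertion is Theorem \ref{thC3}, and the second holds because $t$ is a rational function
of $x/y$ of degree $3$.
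Since $f_m$ is irreducible and the value $m$ occurs, the value $-m-3$ does not.
Finally, $F_m(x,y)$ is congruent to $-y^3$, $x^3$, $y^3$ modulo $x$, $y$, $x+y$ respectively, so it
is prime to $xy(x+y)$.
\end{proof}

We regard all algebraic numbers as complex numbers, and denote the absolute logarithmic Weil height
by $h$.
Put $\om=(-1+\sqrt{-3})/2$ and
\[
\rho(s):=\frac{s-3\om}{s-3\om^2},\qquad\text{so that}\quad \rho(-s-3)=\rho(s)^{-1}.
\]

\begin{lemma}\label{lemuv}
Let $K$ be $\bQ$ or an imaginary quadratic field, and let $s,t\in K$ satisfy $|s|,|t|\geq3^8$ and
$L_s=L_t$.
There is $t^*\sim t$ such that the principal cube roots $u=\rho(t^*)^{1/3}$ and $v=\rho(s)^{1/3}$
have the following properties.

{\rm (i)} Every conjugate of $(u,v)$ over $\bQ$ is of the form $(\zeta u',\zeta v')$, where
$\zeta^3=1$ and $(u',v')$ is $(u,v)$, $(1/u,1/v)$ or the complex conjugate of one of these.

{\rm (ii)} These four pairs satisfy
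\[
|u'-1|\leq\frac{1.74}{|t|},\qquad |v'-1|\leq\frac{1.74}{|s|},\qquad
0<|v'^3-1|\leq\frac{5.2}{|s|}.
\]

{\rm (iii)} $3h(u)\leq\log|t|+\log\den(t)+1$ and $3h(v)\leq\log|s|+\log\den(s)+1$.
\end{lemma}

\begin{proof}
We have $(X-\om)^3=f_s(X)+(s-3\om)X(X+1)$, and likewise with $\om^2$ in place of $\om$.
Hence $c(X)=(X-\om)/(X-\om^2)$ maps the three roots of $f_s$ onto the three cube roots of $\rho(s)$.
The map $\sigma(X)=-1/(X+1)$ satisfies $c(\sigma X)=\om^2c(X)$, so it permutes the roots cyclically.
Thus $\gamma\in\mathrm{Gal}(\overline\bQ/K)$ acts on the roots as $\sigma^{\chi_s(\gamma)}$, where
$\chi_s$ is a homomorphism to $\bZ/3\bZ$ whose kernel has fixed field $L_s$.
If $\gamma\om=\om^{\pm1}$, then
\[
\gamma v=\bigl(\om^{2\chi_s(\gamma)}v\bigr)^{\pm1},
\]
and the same formula with $\chi_t$ holds for $\rho(t)^{1/3}$.
From $L_s=L_t$ we get $\chi_t=\chi_s$ or $\chi_t=-\chi_s$.
We take $t^*=t$ or $t^*=-t-3$ accordingly.
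This gives (i), since $\mathrm{Gal}(\overline\bQ/\bQ)$ consists of the elements $\gamma$ and their
composites with complex conjugation.

Part (ii) follows from $|\rho(s)^{\pm1}-1|\leq3\sqrt3/(|s|-3)\leq 5.2/|s|$, the same bound for $t$,
and $|(1+x)^{1/3}-1|\leq|x|/(3-3|x|)$ for $|x|<1$.
For (iii), note that $\max\{|s-3\om|,|s-3\om^2|\}$ is at most $\max\{1,|s|\}$ at every finite place
and at most $|s|+3$ at every infinite place.
All conjugates of $s$ have the same absolute value, so
$h(\rho(s))\leq\log\den(s)+\log(|s|+3)$, and similarly for $t$.
\end{proof}

\section{Pad\'e approximants}\label{sePade}

For an integer $e\geq1$ put $k_1=\lfloor e/2\rfloor$ and $k_2=\lfloor(e-1)/2\rfloor$, so that
$k_1+k_2+1=e$.
Let
\begin{align*}
p_e(z)&=\sum_{j=0}^{k_1}\binom{k_2+\frac13}{j}\binom{e-1-j}{k_2}(z-1)^j,\\
q_e(z)&=\sum_{j=0}^{k_2}\binom{k_1-\frac13}{j}\binom{e-1-j}{k_1}(z-1)^j.
\end{align*}
These are the classical Pad\'e approximants to the cube root: $p_e(z)-z^{1/3}q_e(z)$ vanishes to
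order at least $e$ at $z=1$ (see \cite{Eve83}, \cite{Ben01}).
We put
\[
G_e(X,Y):=Xp_e(Y^3)-Yq_e(Y^3),\qquad \pi_e:=\prod_{j=-k_2}^{k_1}\Bigl|j-\frac13\Bigr|.
\]
We shall also use the following standard consequence of Vandermonde's determinant.

\smallskip\noindent
$(*)$\ \textit{A non-zero polynomial with a zero of order $e$ at $1$ has at least $e+1$ non-zero
terms.}

\begin{lemma}\label{lemPade}
{\rm (i)} For $z=1+x$ with $|x|<1$ we have
\[
|p_e(z)|\leq\binom{e-1}{k_2}(1+|x|)^{k_2+1},\qquad
|p_e(z)-z^{1/3}q_e(z)|\leq\frac{\pi_e\,|x|^e}{e!\,(1-|x|)^{k_1+1}}.
\]

{\rm (ii)} The polynomials $p_e(1+3\sqrt{-3}X)$ and $q_e(1+3\sqrt{-3}X)$ lie in $\bZ[\om][X]$, and
$9^{k_1}G_e\in\bZ[X,Y]$.

{\rm (iii)} The order of $G_e(1,Y)$ at $Y=1$ is exactly $e$.
The polynomials $p_e$, $q_e$ are coprime, have degrees $k_1$, $k_2$, and do not vanish at $0$.
If $e=2k+1$, then $q_e(z)=z^kp_e(1/z)$.

{\rm (iv)} If $e$ is even, $uv\neq0$ and $v^3\neq1$, then $G_e(u,v)$ and $G_e(1/u,1/v)$ are not both
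zero.
\end{lemma}

\begin{proof}
(i) The first bound follows from $0<\binom{k_2+1/3}{j}\leq\binom{k_2+1}{j}$ for $j\leq k_1$.
The $(k_1+1)$-st derivative of $p_e-z^{1/3}q_e$ is $z^{-k_1-2/3}$ times a polynomial of degree at most
$k_2$ which is divisible by $x^{k_2}$.
Computing the leading coefficient, we find that this polynomial is $\pm\pi_ex^{k_2}/k_2!$.
The second bound follows by integrating $k_1+1$ times.

(ii) For $a\in\bZ$, the denominator of $\binom{a/3}{j}$ is a power of $3$ not exceeding $3^{3j/2}$.

(iii) The non-zero polynomial $G_e(1,Y)$ has at most $e+1$ terms.
By $(*)$ its order at $1$ is exactly $e$ and all $e+1$ terms are present.
For the same reason, the degree bounds and the order of vanishing determine $(p_e,q_e)$ up to a
constant factor.
As $p_e(1)=q_e(1)\neq0$, a common factor could be cancelled without changing the order, which again
contradicts $(*)$.
The last assertion follows by applying the uniqueness to $(z^kq_e(1/z),z^kp_e(1/z))$.

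(iv) Let $e=2k$.
By (iii), the polynomial $z^k\bigl(p_e(z)p_e(1/z)-q_e(z)q_e(1/z)\bigr)$ has degree exactly $2k$.
It vanishes to order $2k$ at $1$, so it has no other zero.
If both values of $G_e$ were zero, it would vanish at $v^3$.
\end{proof}

For $k\geq0$ we now define $\phi_k$ by
\begin{align}
\rho(\phi_k(s))=\Psi_k(\rho(s)),\qquad
\Psi_k(z):=\frac{z\,q_{2k+1}(z)^3}{p_{2k+1}(z)^3}.\label{eqphi}
\end{align}
Interchanging $\om$ and $\om^2$ replaces $\rho$ by $1/\rho$, and $\Psi_k(1/z)=1/\Psi_k(z)$.
Hence $\phi_k\in\bQ(s)$.
By Lemma \ref{lemPade} (iii), $\phi_k$ has degree $3k+1$ and a pole of order $2k+1$ at infinity.
Therefore $h(\phi_k(m))=(3k+1)\log|m|+O_k(1)$, and
\begin{align}
|\phi_k(m)|\asymp_k|m|^{2k+1},\qquad \den(\phi_k(m))\asymp_k|m|^k
\qquad(m\in\bZ,\ |m|\to\infty),\label{eqasym}
\end{align}
with effective constants.
For these $m$ we have $L_{\phi_k(m)}=L_m$.
Indeed, $L_m$ is the maximal real subfield of $\bQ(\om,\rho(m)^{1/3})$, and
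$\rho(\phi_k(m))/\rho(m)$ is a cube in $\bQ(\om)^\times$.

From $\Psi_1(z)=z(z+2)^3/(2z+1)^3$ we obtain
\begin{align}
8(2\phi_1(s)+3)=-(2s+3)^3-18(2s+3)+\frac{27}{2s+3},\label{eqphi1}
\end{align}
which agrees with the formula in Section \ref{seIntro}.
In the situation of Lemma \ref{lemuv}, the definition (\ref{eqphi}) and the coprimality of
$p_{2k+1}$ and $q_{2k+1}$ show that
\begin{align}
G_{2k+1}(u,v)=0\quad\Longrightarrow\quad t\sim\phi_k(s).\label{eqvan}
\end{align}

\begin{proof}[Proof of Theorem \ref{thexpl}]
Put $S=|s|$ and $T=|t|$.
By symmetry, it suffices to derive a contradiction from $T\geq S\geq(3D)^8$.
Take $u,v$ as in Lemma \ref{lemuv}.
Let $b_s$ be an $n$-th root of a generator of $\mathfrak d^n$, where $\mathfrak d$ is the denominator
ideal of $s$ and $n$ is the class number of $K$.
Then $b_s$ and $b_ss$ are algebraic integers, and all conjugates of $b_s$ have absolute value
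$\den(s)\leq D$.
Define $b_t$ in the same way.

Let $e$ be $1$, $3$ or even.
We first arrange that $G_e(u,v)\neq0$.
For $e=1$ this follows from (\ref{eqvan}) and $t\not\sim s$.
If $G_3(u,v)=0$, then by (\ref{eqphi1}) and (\ref{eqvan}) the number $27b_s^3b_t/(2s+3)$ is a
non-zero algebraic integer.
This is impossible, since its conjugates have absolute value at most $27D^4/(2S-3)<1$.
For even $e$ we use Lemma \ref{lemPade} (iv), and replace $(u,v)$ by $(1/u,1/v)$ if necessary.

Write $v^3=\mu_1/\mu_2$ and $u^3=\nu_1/\nu_2$, where $\{\mu_1,\mu_2\}=\{s-3\om,s-3\om^2\}$ and
$\{\nu_1,\nu_2\}=\{t-3\om,t-3\om^2\}$.
Then $v^3-1=\pm3\sqrt{-3}/\mu_2$.
Put $N=\lfloor3e/2\rfloor=\max\{3k_1,3k_2+1\}$.
By Lemma \ref{lemPade} (ii),
\[
\Gamma:=(b_s\mu_2)^{N/3}(b_t\nu_2)^{1/3}G_e(u,v)
\]
is a non-zero algebraic integer, so one of its conjugates has absolute value at least $1$.
Since $D\leq S^{1/8}/3$, the conjugates of $b_s\mu_2$ and $b_t\nu_2$ are bounded by $0.3335\,S^{9/8}$
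and $0.3335\,S^{1/8}T$.
Up to cube roots of unity, the conjugates of $G_e(u,v)$ are among the numbers
\[
G_e(u',v')=(u'-1)p_e(v'^3)+\bigl(p_e(v'^3)-v'q_e(v'^3)\bigr).
\]
Hence Lemma \ref{lemuv} (ii) and Lemma \ref{lemPade} (i) give
\begin{align}
1\leq\alpha_e\,S^{(9N+1)/24}\,T^{-2/3}+\beta_e\,S^{(9N+1)/24-e}\,T^{1/3},\label{eqgap}
\end{align}
where
\begin{align*}
\alpha_e&=0.3335^{(N+1)/3}\cdot1.74\cdot1.001^{k_2+1}\binom{e-1}{k_2},\\
\beta_e&=0.3335^{(N+1)/3}\cdot5.2^e\cdot1.001^{k_1+1}\,\frac{\pi_e}{e!}.
\end{align*}
For $T\leq S^7$ we choose $e$ according to Table 1.
Its last two columns bound the two terms on the right of (\ref{eqgap}), using $S\geq3^8$.

\begin{center}
{\rm Table} $1$\vspace*{3mm}\\
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
range of $T$ & $e$ & $N$ & $\alpha_e\leq$ & $\beta_e\leq$ & first term & second term\\ \hline
$[S,\,S^{7/4}]$ & $1$ & $1$ & $0.84$ & $0.84$ & $0.10$ & $0.84$\\ \hline
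$[S^{7/4},\,S^{19/8}]$ & $2$ & $3$ & $0.41$ & $0.70$ & $0.41$ & $0.49$\\ \hline
$[S^{19/8},\,S^4]$ & $3$ & $4$ & $0.56$ & $1.12$ & $0.39$ & $0.38$\\ \hline
$[S^4,\,S^{41/8}/2]$ & $4$ & $6$ & $0.41$ & $1.17$ & $0.02$ & $0.93$\\ \hline
$[S^{41/8}/2,\,S^7]$ & $6$ & $9$ & $0.45$ & $2.20$ & $0.72$ & $0.25$\\ \hline
\end{tabular}
\vspace*{3mm}
\end{center}

In every row the sum is less than $1$, a contradiction.
If $T>S^7$, we choose $k\geq4$ with $S^{2k-1}\leq T\leq S^{2k+1}$ and take $e=2k$.
The right side of (\ref{eqgap}) is then at most
\[
\alpha_{2k}\,3^{(17-5k)/3}+\beta_{2k}\,3^{(9-5k)/3}.
\]
For even $e$ we have $\alpha_{e+2}\leq1.34\,\alpha_e$ and $\beta_{e+2}\leq2.26\,\beta_e$.
So this quantity is less than $0.21+0.09$ for $k=4$, and it decreases with $k$.
This is again a contradiction.
\end{proof}

\section{A Thue-Siegel inequality}\label{seTS}

Fix real numbers $A,B>0$, and put
\[
\cD:=\{(x,y)\in\bC^2\mid |x-1|\leq\exp(-A),\ |y-1|\leq\exp(-B)\}.
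\]

\begin{theorem}\label{thTS}
Let $u,v$ be algebraic numbers with $v^3\neq1$.
Assume that every conjugate of $(u,v)$ over $\bQ$ is of the form $(\zeta x,\zeta y)$ with $\zeta^3=1$
and $(x,y)\in\cD$.
If $|A/B-e|<1/3$ for an odd integer $e$, assume also that $G_e(u,v)\neq0$.
Then
\[
\Sigma:=\frac{h(u)}{A}+\frac{3h(v)}{2B}\ \geq\ 1-\Bigl(\frac{120}{\min\{A,B\}}\Bigr)^{1/3}.
\]
\end{theorem}

We call $P\in\bC[X,Y]$ \textit{semi-invariant} if $P(\om X,\om Y)$ is a constant multiple of $P$.
Equivalently, the total degrees of the monomials of $P$ are congruent modulo $3$.
Put $\partial_{ij}=\frac1{i!\,j!}\,\partial_X^i\partial_Y^j$ and
\[
w(P):=\min\{iA+jB\mid\partial_{ij}P(1,1)\neq0\},\qquad w(0):=\infty.
\]
Then $w(PQ)=w(P)+w(Q)$.
If $P$ is semi-invariant, the point $(1,1)$ in this definition may be replaced by $(\om,\om)$ or
$(\om^2,\om^2)$.

The following zero estimate has no error term.
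It plays the role of the semistability condition of Faltings-W\"ustholz \cite{FW94}.
The idea of treating the irreducible factors separately is taken from Viola's proof of Dyson's lemma
\cite{Vio85}.

\begin{lemma}\label{lemzero}
Assume that $|A/B-e|\geq1/3$ for every odd integer $e$.
Then every semi-invariant polynomial $P\neq0$ satisfies
\[
w(P)\leq\frac A2\deg_XP+\frac B3\deg_YP.
\]
\end{lemma}

\begin{proof}
Both sides are additive with respect to products.
So we may assume that $P$ is the product of the distinct irreducible factors in one orbit under
$(X,Y)\mapsto(\om X,\om Y)$.
In particular $P$ is squarefree.
Put $n=\deg_XP$, $N=\deg_YP$ and $w=w(P)$.

(i) The case $n=0$.
Here $P$ has a zero of order $w/B$ at each cube root of unity, so $3w/B\leq N$.

(ii) The case $n\geq2$.
The discriminant of $P$ with respect to $X$ is a non-zero polynomial in $Y$ of degree at most
$(2n-2)N$.
For $\zeta^3=1$ write $P=\sum_ia_i(Y)(X-\zeta)^i$.
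The order of $a_i$ at $\zeta$ is at least $(w-iA)/B$.
Every term of the discriminant is a constant times a product of $2n-2$ of the $a_i$, whose indices
add up to $n(n-1)$.
Counting the zeros at the three points $\zeta$, we get
\[
3\bigl((2n-2)w-n(n-1)A\bigr)\leq(2n-2)NB,
\]
which is the assertion.

(iii) The case $n=1$.
Here $P$ is irreducible.
It is not divisible by $Y-1$, so $w\leq A$.
It is not a constant multiple of $X-1$, which is not semi-invariant, so $P(1,Y)\neq0$.
Let $e\geq0$ be the order of $P(1,Y)$ at $1$.
Then
\[
w\leq\min\{A,eB\}=\frac{A+eB}2-\frac{|A-eB|}2.
\]
By $(*)$ the polynomial $P(1,Y)$ has at least $e+1$ terms.
Their exponents lie in two residue classes modulo $3$, and hence $N\geq\lfloor3e/2\rfloor$.
If $e$ is even, then $w\leq A/2+eB/2\leq A/2+NB/3$.
If $e$ is odd, the hypothesis gives $w\leq A/2+(3e-1)B/6\leq A/2+NB/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thTS}]
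Put $r=A/B$, $\ell=\min\{A,B\}$ and $\de=\frac18(120/\ell)^{1/3}$.
We have to show that $\Sigma\geq1-8\de$, so we may assume that $\de<1/8$ and $\Sigma<1$.

Let $Q\in\bZ[X,Y]$ be semi-invariant, with $Q(u,v)\neq0$ and $|Q|\leq\exp(-E)$ on $\cD$.
Then every conjugate of $Q(u,v)$ has absolute value at most $\exp(-E)$.
The product formula, with the trivial estimate at the finite places, gives
\begin{align}
E\leq h(u)\deg_XQ+h(v)\deg_YQ.\label{eqLiou}
\end{align}

\medskip\noindent
(i) The case where $|r-e|<1/3$ for some $e=2k+1$.
Put $N=3k+1$ and $Q=9^kG_e$.
We have
\[
w(Q)\geq\min\{A,eB\}>\frac A2+\frac{NB}3.
\]
The Taylor coefficients of $p_e$ and $q_e$ at $1$ are non-negative, $p_e(8)\leq4^k8^{k+1}$ and
$q_e(8)\leq4^k8^k$.
So the absolute values of the Taylor coefficients of $Q$ at $(1,1)$ add up to at most
$2\cdot9^k(p_e(8)+q_e(8))\leq18\cdot288^k<\exp(3+6k)$.
By (\ref{eqLiou}),
\[
\frac A2+\frac{NB}3-3-6k\leq h(u)+Nh(v).
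\]
Applying (\ref{eqLiou}) to $Y^3-1$, we also get $B/3-1\leq h(v)$.
We multiply the last inequality by $3r/2-N$, which lies between $0$ and $1$, and add it to the
previous one.
The result is $A-4-6k\leq A\Sigma$.
Since $k<r/2$ and $\ell>120$, we conclude that $\Sigma\geq1-7/\ell\geq1-8\de$.

\medskip\noindent
(ii) The case where $|r-e|\geq1/3$ for all odd $e$.
We use an interpolation determinant (cf. \cite{Lau94}, \cite{Cor97}).
Let $n$ be a large integer, and put
\[
I=\lfloor3\de n\rfloor,\qquad J=\lfloor\de rn\rfloor,\qquad M=\lfloor rn/2\rfloor+J,\qquad Z=(n+1)M.
\]
Let $U$ be the complex vector space spanned by the $Z$ monomials $X^aY^b$ with $0\leq a\leq n$,
$0\leq b<3M$ and $3\mid a+b$.
Let $V=\{P\in U\mid w(P)\geq nA\}$.
This subspace is the common kernel of the linear forms
\begin{align}
P\longmapsto\partial_{ij}P(1,1)\qquad(iA+jB<nA).\label{eqform1}
\end{align}
Their number is $\sum_{i=0}^n\lceil(n-i)r\rceil\leq(n+1)(rn/2+1)$.
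Hence $\dim V\geq(n+1)(J-2)$.

We claim that the linear forms
\begin{align}
P\longmapsto u^iv^j\,\partial_{ij}P(u,v)\qquad(0\leq i\leq n,\ 0\leq j<J)\label{eqform2}
\end{align}
define an injective map $V\to\bC^{(n+1)J}$.
Note that $uv\neq0$.
If $P\neq0$ lies in the kernel, then $(Y-v)^J$ divides $P$.
Since $P(\om X,\om Y)=P(X,Y)$, we get $P=(Y^3-v^3)^JP_1$ with $P_1$ semi-invariant.
As $v^3\neq1$, we have $w(P_1)=w(P)\geq nA$.
But $\deg_XP_1\leq n$ and $\deg_YP_1<3(M-J)\leq3rn/2$, so Lemma \ref{lemzero} gives $w(P_1)<nA$.
This proves the claim.

The image of $V$ therefore has codimension at most $2(n+1)$.
Projecting it to the coordinates with $i\leq I$, we see that the forms (\ref{eqform2}) with $i\leq I$
have rank
\begin{align}
R\geq(I+1)J-2(n+1)=3\de^2rn^2+O(n)\label{eqrank}
\end{align}
on $V$.
Choose $R$ of them which are independent on $V$.
Choose also a maximal set of forms (\ref{eqform1}) which are independent on $U$, say $R_0$ of them.
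Together, these $R_0+R\leq Z$ forms are independent on $U$.
So their values at suitable $R_0+R$ monomials $X^aY^b\in U$ form a non-singular matrix.
Its determinant is $Q(u,v)$, where $Q\in\bZ[X,Y]$ is the determinant which has
\[
\text{$R_0$ rows with entries }\binom ai\binom bj,\qquad
\text{$R$ rows with entries }\binom ai\binom bjX^aY^b.
\]
Here $(i,j)$ indexes the rows and $(a,b)$ the columns.
The polynomial $Q$ is semi-invariant, $\deg_XQ\leq Rn$ and $\deg_YQ\leq3RM$.

Let $(x,y)\in\cD$.
By Taylor's formula, an entry of one of the last $R$ rows of $Q(x,y)$ equals
\[
x^iy^j\sum_{i'\geq i,\ j'\geq j}\binom{i'}{i}\binom{j'}{j}(x-1)^{i'-i}(y-1)^{j'-j}
\binom a{i'}\binom b{j'}.
\]
The terms with $i'A+j'B<nA$ contribute a linear combination of the first $R_0$ rows, so we may delete
them without changing the determinant.
In every other term,
\[
|x-1|^{i'-i}|y-1|^{j'-j}\leq\exp(-nA+IA+JB)\leq\exp(-(1-4\de)nA).
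\]
Moreover $|x|^i\sum_{i'}\binom{i'}i\binom a{i'}\leq2^a\binom ai\leq4^a$, and similarly for $y$.
Thus the new entries of the last $R$ rows are bounded by $4^{n+3M}\exp(-(1-4\de)nA)$, while the
entries of the first $R_0$ rows are bounded by $2^{n+3M}$.
Hence
\[
|Q(x,y)|\leq Z!\;2^{(n+3M)(Z+R)}\exp(-(1-4\de)RnA),
\]
and (\ref{eqLiou}) yields
\[
(1-4\de)RnA\leq Rn\,h(u)+3RM\,h(v)+\log Z!+(n+3M)(Z+R)\log2.
\]
We divide by $RnA$ and let $n\to\infty$.
We have $M/n\to r(1+2\de)/2$ and $\log Z!=O(n^2\log n)$.
By (\ref{eqrank}) we obtain
\[
1-4\de\leq\frac{h(u)}A+(1+2\de)\frac{3h(v)}{2B}
+\Bigl(1+\frac{1+2\de}{6\de^2}\Bigr)\Bigl(\frac1A+\frac{3(1+2\de)}{2B}\Bigr)\log2.
\]
The first two terms on the right add up to at most $\Sigma+2\de$, because $\Sigma<1$.
The last one is at most $0.45/(\de^2\ell)=1.92\,\de$, because $\de<1/8$.
Hence $\Sigma\geq1-8\de$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
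Put $\ell=\log\min\{|s|,|t|\}$.
We may assume that $\ell>30^3$, since otherwise the right side of (\ref{eqmain}) is not positive.
Take $u,v$ as in Lemma \ref{lemuv}, and put
\begin{align}
A=(1-1/\ell)\log|t|,\qquad B=(1-1/\ell)\log|s|.\label{eqAB}
\end{align}
Then $A\leq\log|t|-1$, $B\leq\log|s|-1$ and $\min\{A,B\}=\ell-1$.
If (\ref{eqexc}) holds for no $k$, then Lemma \ref{lemuv} and (\ref{eqvan}) show that Theorem
\ref{thTS} applies.
Let $\Lambda$ be the left side of (\ref{eqmain}).
By Lemma \ref{lemuv} (iii), we have $6(1-1/\ell)\Sigma\leq5+\Lambda+5/\ell$.
Therefore
\[
\Lambda\geq1-6\Bigl(\frac{120}{\ell-1}\Bigr)^{1/3}-\frac{11}\ell
\geq1-\frac{29.6+0.02}{\ell^{1/3}},
\]
and (\ref{eqmain}) follows.

We turn to the coefficients.
Take $t=m$ and $s=\phi_1(m)$, where $m\in\bZ$ tends to infinity.
By (\ref{eqasym}), both $\log|t|/\log|s|$ and $\log\den(s)/\log|s|$ tend to $1/3$.
So (\ref{eqexc}) fails, and the coefficient $3$ cannot be decreased.

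Next fix $s=m\in\bZ$, and let $x_i/y_i$ be the convergents of a root $\te$ of $f_m$.
Put $\eta_i=|y_{i-1}\te-x_{i-1}|<1/y_i$.
The three coprime pairs
\[
(x,y)=(jx_i-x_{i-1},\ jy_i-y_{i-1})\qquad(j=2,3,4)
\]
satisfy $y_i\leq y\leq4y_i$ and $\eta_i\leq|y\te-x|\leq5\eta_i$.
As a function of $x/y$, the right side of (\ref{eqt}) has a simple pole at $\te$.
For large $i$ we thus obtain three distinct numbers $t$ with $L_t=L_m$ and
\begin{align}
|t|\gg_m y_i^2,\qquad\den(t)\leq|F_m(x,y)|\ll_m y_i,\label{eqDir}
\end{align}
whose absolute values differ by a factor of at most $21$.
Let $|m|\geq21$.
Then the three values of $\log|t|/\log|m|$ differ by at most $1$, so those $t$ which satisfy
(\ref{eqexc}) do so for the same $k$.
There are at most two of them.
Hence for every such $m$ there are arbitrarily large $|t|$ for which (\ref{eqexc}) fails and
$\log\den(t)/\log|t|\leq1/2+o(1)$.
Since $|m|$ may be arbitrarily large, the coefficient $2$ cannot be decreased.
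\end{proof}

\section{Proof of Theorems \ref{thint} and \ref{thThue}}\label{seThue}

\begin{proof}[Proof of Theorem \ref{thint}]
Choose $k_0$ such that $\frac32(1-1/k_0)>1+1/(2+\ep)$.
Let $C$ be an effective constant which is sufficiently large in terms of $\ep$.
We may assume that $|t|>C$.

\medskip\noindent
(i) The case where $|m|>C$.
We apply Theorem \ref{thmain} with $s=m$.
If (\ref{eqmain}) holds, then $|t|\leq\den(t)^{2+\ep}$.
Otherwise (\ref{eqexc}) holds for some $k$, and $k\geq1/\ep$ by hypothesis.
If $k<k_0$, then (\ref{eqasym}) gives $|t|\ll_\ep\den(t)^{2+1/k}$, which suffices.

Let $k\geq k_0$.
Take $u,v$ as in Lemma \ref{lemuv} and $A,B$ as in (\ref{eqAB}), and put $A'=2kB$.
Then $(1-1/k_0)A\leq A'\leq A$.
Since $A'/B$ is an even integer, Theorem \ref{thTS} applies to $A',B$.
Together with Lemma \ref{lemuv} (iii), it gives $h(u)\geq(\frac12-o(1))A'$, and so
\[
\log|t|+\log\den(t)+1\geq\Bigl(\frac32-o(1)\Bigr)\Bigl(1-\frac1{k_0}\Bigr)\log|t|.
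\]
Here $o(1)$ tends to $0$ as $C\to\infty$, effectively and uniformly in $k$.
By the choice of $k_0$, we get $|t|\leq\den(t)^{2+\ep}$.

\medskip\noindent
(ii) The case where $|m|\leq C$.
There are finitely many such $m$, and we fix one of them.
Replacing $t$ by $-t-3$ if necessary, we write $t$ in the form (\ref{eqt}), and put
$H=\max\{|x|,|y|\}$.
By Roth's theorem \cite{Rot55}, $|F_m(x,y)|\gg_{m,\ep}H^{3/(3+\ep)}$.
Hence
\[
|t|\ll_mH^3/|F_m(x,y)|\ll_{m,\ep}|F_m(x,y)|^{2+\ep}.
\]
This proves (\ref{eqint}), because $|F_m(x,y)|\leq\Delta_m\den(t)$ by Lemma \ref{lemcorr}.

\medskip
By (\ref{eqasym}), for each $k<1/\ep$ and large $|m|$ the number $t=\phi_k(m)$ violates
(\ref{eqint}) and belongs to none of the other excluded families.
By (\ref{eqDir}), the exponent cannot be taken less than $2$ for any $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corcube}]
Apply Theorem \ref{thint} with $\ep=1/2$.
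If $t\not\sim\phi_1(m)$, then $|t|\ll d^{5/2}$, so the inequality fails for only finitely many $t$.
By (\ref{eqlist}), each of them belongs to at most eight integers $m$.

Let $t\sim\phi_1(m)$, and put $M=|2m+3|$.
The odd number $M$ is prime to $(m+1)(m+2)$, and $4\Delta_m=M^2+27$.
Hence $d=M/\gcd(M,27)$, and in particular $M\leq27d$.
By (\ref{eqphi1}),
\[
8\,|2t+3|=|M^3+18M-27/M|<M^3+18M\leq3^9d^3+486d.
\]
For odd $d$ and $m=(27d-3)/2$, the left side equals $3^9d^3+486d-1/d$.
\end{proof}

We recall that in a given number field there are only finitely many $\te$ such that $\te$ and $\te+1$
are both units, that an irreducible cubic Thue equation over $\bZ$ has only finitely many solutions,
and that both sets can be effectively determined (see \cite{BG96a}, \cite{BG96b}).
If $m$ is an algebraic integer, then a root $\te$ of $f_m$ determines $m$, and $\te$, $\te+1$ are units
because $f_m(0)=-1$ and $f_m(-1)=1$.
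So a given field is equal to $L_m$ for only finitely many integers $m$ of $K$, and they can be
effectively determined.

\begin{proof}[Proof of Theorem \ref{thThue}]
Let $(m,x,y)$ be a solution.
Dividing $x$ and $y$ by $\gcd(x,y)$ gives a primitive solution with the same $m$.
By Lemma \ref{lemcorr}, there is then a non-trivial coincidence $L_t=L_m$ with $dt\in\bZ$.
By Theorem \ref{thexpl}, $L_m$ is one of the finitely many fields $L_s$ with $ds\in\bZ$ and
$|s|<(3d)^8$.
Hence $m$ lies in an effectively computable finite set, and for each $m$ there remain finitely many
Thue equations.

By Lemma \ref{lemcorr}, the number of primitive solutions is at most six times the number of pairs
$(m,t)$ as above.
If $t\sim\phi_k(m)$ with $1\leq k<1/\ep$, then $|m|\ll_\ep d$ by (\ref{eqasym}), which gives
$O_\ep(d)$ pairs.
Otherwise $|t|\ll_\ep d^{2+\ep}$ by Theorem \ref{thint}.
This leaves $O_\ep(d^{3+\ep})$ values of $t$, each with at most eight values of $m$ by
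(\ref{eqlist}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corring}]
The rings listed in the statement are exactly those for which $R^\times$ is finite.
If $R^\times$ is infinite, then there are infinitely many units $M\equiv1\pmod{2R}$ with
$M^2\neq\pm27$.
Define $m,n\in R$ by $2m+3=M$ and $2n+3=-27/M$.
Then $\Delta_m\Delta_n\neq0$, $n\not\sim m$ and $n=m+2\Delta_m/f_m(1)$.
Theorem \ref{thC3} with $z=1$ gives $L_m=L_n$.

Let $R^\times$ be finite, and let $L_m=L_n$ be a non-trivial coincidence with $|m|\leq|n|$.
By Theorem \ref{thexpl} we have $|m|<3^8$.
This leaves finitely many $m$, and finitely many $n$ for each of them.

Finally, let $K$ be an imaginary quadratic field whose discriminant is sufficiently large in absolute
value.
Then $|m|<3^8$ forces $m\in\bZ$.
So $L_m$ is a cyclic sextic CM field whose only quadratic subfield is $K$.
We may assume that $K\neq\bQ(\sqrt{-1}),\bQ(\sqrt{-3}),\bQ(\sqrt{-7})$, and then $\pm1$ are the only
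roots of unity in $L_m$.
It follows that every unit of $L_m$ is real or purely imaginary.
If $\te$ is a root of $f_n$, this applies to both $\te$ and $\te+1$, so $\te$ is real.
Hence $n\in\bZ$, and $f_m$ and $f_n$ have the same splitting field over $\bQ$, namely the maximal real
subfield of $L_m$.
\end{proof}

\end{document}
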